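\documentclass[11pt,reqno,a4paper]{article}

\usepackage[left=3cm,right=3cm,top=2.2cm,bottom=2.2cm]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\X}{\mathbf X}
\newcommand{\LL}{\mathbb L}
\newcommand{\G}{\mathcal G}
\newcommand{\CC}{\mathcal C^{1+}}
\newcommand{\dd}{\mathrm d}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Quasilinear rough PDEs with transport noise:\\ a short proof by a smooth change of variables}
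\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\renewcommand{\thefootnote}{}
\footnotetext{\textit{Mathematics Subject Classification (2020) ---} 60L50, 35K59, 35A02}
\footnotetext{\textit{Keywords and phrases ---} rough transport noise, quasilinear equations, approximate flows, uniqueness}}

\begin{abstract}
We give short, self-contained proofs of Hocquet's existence and uniqueness theorems for the equation $\dd u-\dv(a(t,x,u)\nabla u)\dd t=\dd\X\cdot\nabla u$ on the torus, where $\X$ is a rough vector field of H\"older regularity $\alpha>1/3$. The main one is uniqueness in dimension one under a Ladyzhenskaya--Prodi--Serrin condition. It was obtained from renormalization, a backward dual equation and a rough Moser iteration. We construct instead, by a dyadic midpoint rule, a path of $C^4$ diffeomorphisms that follows the rough characteristics up to a bounded velocity. In these coordinates the equation is a classical parabolic equation, and the theorem follows from the usual $L^2$ estimate. The proof works in every dimension and needs one derivative fewer of $\X$. In dimension one we also remove the integrability condition.
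\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the Cauchy problem
\begin{equation}\label{problem}
\left\{
\begin{aligned}
&\dd u-\dv\big(a(t,x,u)\nabla u\big)\dd t=\dd\X\cdot\nabla u\quad\text{on }[0,T]\times\T^d,\\
&u_0\in L^2(\T^d).
\end{aligned}\right.
\end{equation}
The driver $\X=(X,\LL)$ consists of a vector field $X_t(x)$, which is $\alpha$-H\"older in time for some $\alpha>1/3$, and of a field $\LL_{st}(x)$ which stands for the iterated integral $\int_s^t(\dd X_r\cdot\nabla)(X_r-X_s)$. The diffusion is uniformly elliptic.

\begin{assumption}\label{ass:A}
The symmetric matrix $a(t,x,z)$ is measurable in $(t,x)$ and continuous in $z$. There is $\lambda>0$ such that $\lambda|\xi|^2\le a(t,x,z)\xi\cdot\xi\le\lambda^{-1}|\xi|^2$ for all $t,x,z$ and all $\xi\in\R^d$.
\end{assumption}

Hocquet's paper \cite{H} contains four theorems on \eqref{problem}: existence of solutions of finite energy, uniqueness for divergence-free noise, uniqueness for general noise when $d=1$ under a Ladyzhenskaya--Prodi--Serrin (LPS) condition on $\partial_xu$, and local existence in that class. The third one, \cite[Theorem 1.12]{H}, is the main result. Its proof occupies Sections 5--7 and an appendix of that paper.

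We derive all four from one fact: \emph{after a suitable change of the space variable, \eqref{problem} is equivalent to a classical parabolic equation with bounded coefficients.} This fact is proved from the definition of a solution, using Taylor's formula and geometric series.

\paragraph*{Comparison with existing approaches}
The notion of solution comes from the theory of unbounded rough drivers \cite{BG,DGHT,HH}. In that theory the equation for $u^2$ is obtained by doubling the variables, and it is then exploited through the sewing lemma, remainder estimates and a rough Gronwall lemma. Doubling is also the method of the recent works \cite{GLN,NV}. A further Moser iteration gives the equation for $\beta(u)$, known as the renormalization property \cite{HN}.

The proof of the main theorem in \cite{H} builds on all of this. It estimates the difference of two solutions in a weighted $L^1$ space. As in \cite{HNS}, the weight solves a backward rough equation. To show that the weight is positive, one needs a theory of affine drivers, moment bounds for a rough transport equation, and another Moser iteration. The survey \cite[Theorem 4.2]{HHN} presents the result by the same method, and we know of no other proof. None of these tools is used below.

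The simplification has two independent parts. First, under the LPS condition the difference of two solutions can be estimated in $L^2$, with no weight. Within the existing theory, this amounts to applying the linear result \cite[Theorem 5.3]{H}, which still rests on the doubling of variables and the rough a priori estimates. Second, the change of variables makes the $L^2$ estimate, and every other estimate we need, a classical computation.

\paragraph*{Flow transformations and other borrowed ideas}
Removing transport noise by composing with its flow is a standard device; see \cite{CFO,FG} for rough equations and \cite{ASV} for a recent use in parabolic SPDEs. The exact flow is too irregular for the solutions considered here, as explained in Section~\ref{subsec:sketch}. Our contribution is to replace it by a smoother path of diffeomorphisms, at the cost of a bounded drift in the transformed equation.

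The ingredients of this construction have precedents. Approximating a rough flow by explicit one-step maps is due to Davie \cite{Davie} and Bailleul \cite{Bailleul}; see \cite{BR} for rough vector fields. Step 3 in the proof of Proposition~\ref{pro:flow} is a form of Davie's argument. Smoothing at a scale tied to the time step appears in \cite{BG,DGHT}, where it is applied to test functions. Sharing a defect between the two halves of a dyadic interval is the idea behind the Lyons--Victoir extension theorem \cite{LV}. The logarithmic function of Sections~\ref{sec:divfree} and~\ref{subsec:one} is a classical tool for quasilinear uniqueness; see \cite[Chapter 10]{GT}, and \cite{Artola} for uniqueness in the parabolic case without noise.

\paragraph*{Organization of the paper}
The results are stated in Section~\ref{subsec:results}. Section~\ref{sec:prelim} contains two Taylor estimates, and Section~\ref{sec:change} constructs the change of variables. Sections~\ref{sec:existence}--\ref{sec:higher} prove the four theorems. Hocquet's main theorem requires only Sections~\ref{sec:prelim}, \ref{sec:change} and~\ref{subsec:LPS}. Appendix~\ref{app:example}, which is not used in the proofs, explains how the divergence-free hypothesis has to be read.

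\subsection{Notation}
We let $\T=\R/2\pi\mathbb Z$ and $H^k=W^{k,2}(\T^d)$. The norm of $W^{k,\infty}(\T^d)$ is $|f|_k=\sum_{j\le k}\operatorname{ess\,sup}|D^jf|$, where the derivatives are measured in operator norm. We use freely that multiplication by $f$ has norm at most $C|f|_k$ on $H^k$ and on $H^{-k}$. Whenever two times $s\le t$ are given, we write
\[
h=t-s.
\]
The constants in $C$ and $\lesssim$ depend only on the data of the problem, unless we say otherwise. They never depend on the length of the time interval under consideration.

A \emph{control} on a compact interval $I$ is a continuous function $\omega(s,t)\ge0$ such that $\omega(s,\theta)+\omega(\theta,t)\le\omega(s,t)$ for $s\le\theta\le t$. We denote by $\CC$ the vector space of families $(g_{st})$ in $H^{-3}$ such that $|g_{st}|_{H^{-3}}\le\omega(s,t)^\gamma$ for some control $\omega$, some $\gamma>1$ and all sufficiently small $h$. The sums of such a family along partitions tend to zero with the mesh.

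\subsection{Unbounded rough drivers}

Lowering $\alpha$ if necessary, we take $\alpha\in(1/3,1/2]$ and set
\[
\kappa=\alpha-\tfrac13>0.
\]

\begin{assumption}\label{ass:X}
The vector fields $X_{st}=X_t-X_s$ and $\LL_{st}$ satisfy $|X_{st}|_3\lesssim h^\alpha$, $|\LL_{st}|_2\lesssim h^{2\alpha}$, and Chen's relation
\begin{equation}\label{chen}
\LL_{st}-\LL_{s\theta}-\LL_{\theta t}=DX_{s\theta}\,X_{\theta t},\qquad 0\le s\le\theta\le t\le T.
\end{equation}
\end{assumption}

In \cite[Assumption 1.2]{H}, $\X$ is also required to be a limit of canonical lifts of smooth paths. We do not need this. The associated unbounded rough driver is the pair of operators\footnote{The factor $\frac12$ is missing from \cite[Example 1.4]{H} by a misprint. It is present in the expansions of Sections 5, 6 and 8 there.}
\[
B^1_{st}=X^i_{st}\partial_i,\qquad B^2_{st}=\tfrac12X^i_{st}X^j_{st}\partial_{ij}+\LL^i_{st}\partial_i.
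\]
We call $\X$ \emph{divergence-free} if the vector fields $B^1$ and $2B^2-(B^1)^2$ are, that is, if
\begin{equation}\label{divfree}
\dv X_{st}=0\quad\text{and}\quad\dv\big(2\LL_{st}-DX_{st}\,X_{st}\big)=0\qquad\text{for all }s\le t.
\end{equation}
This says exactly that the adjoints of $B^1_{st}$ and $B^2_{st}$ vanish on constants. It holds for every limit of canonical lifts of divergence-free fields, because a Lie bracket of divergence-free fields is divergence-free.

\subsection{Notion of solution and main results}\label{subsec:results}

Let $\mathcal E(I)$ be the space of weakly continuous, hence bounded, paths $I\to L^2$ that belong to $L^2(I;H^1)$.

\begin{definition}\label{def:solution}
Let $F\in L^2(I;H^{-1})$. A path $u\in\mathcal E(I)$ solves $\dd u=F\dd t+\dd\X\cdot\nabla u$ on $I$ if the remainder
\[
u^\natural_{st}=u_t-u_s-\int_s^tF_r\,\dd r-B^1_{st}u_s-B^2_{st}u_s
\]
belongs to $\CC$. It is an \emph{$L^2$-energy solution} of \eqref{problem} if this holds with $F=\dv(a(t,x,u)\nabla u)$.
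\end{definition}

In \cite[Definition 1.7]{H}, $u$ is also asked to be a controlled path. This follows from the other conditions (Remark~\ref{rem:controlled}), so the two notions agree.

\begin{theorem}[Existence]\label{thm:existence}
Under Assumptions~\ref{ass:A} and~\ref{ass:X}, the problem \eqref{problem} has an $L^2$-energy solution on $[0,T]$ for every $u_0\in L^2$.
\end{theorem}

For uniqueness we assume, as the proofs in \cite{H} do, that
\begin{equation}\label{lip}
|a(t,x,z)-a(t,x,z')|\le K|z-z'|\qquad\text{for all }t,x,z,z'.
\end{equation}

\begin{theorem}[Uniqueness for divergence-free drivers]\label{thm:divfree}
Suppose that Assumptions~\ref{ass:A} and~\ref{ass:X} hold, together with \eqref{divfree} and \eqref{lip}. Then the $L^2$-energy solution is unique.
\end{theorem}

The next statement is the main one.

\begin{theorem}[Uniqueness for general drivers]\label{thm:main}
Suppose that Assumptions~\ref{ass:A} and~\ref{ass:X} hold, together with \eqref{lip}. Two $L^2$-energy solutions $u^1,u^2$ with the same initial datum coincide in each of the following cases:
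\begin{enumerate}[label=(\roman*)]
\item $\nabla u^2\in L^{2r}(0,T;L^{2q})$ for some $r,q\in[1,\infty]$ with $q>d/2$ and $\frac1r+\frac d{2q}\le1$;
\item $d=1$.
\end{enumerate}
\end{theorem}

Each of the two cases contains \cite[Theorem 1.12]{H}. That theorem assumes $d=1$, one more derivative of $X$ and $\LL$, and the LPS condition for both solutions with a strict inequality.

\begin{theorem}[Higher regularity in dimension one]\label{thm:higher}
Let $d=1$ and let Assumptions~\ref{ass:A} and~\ref{ass:X} hold. Suppose that $a$ is Lipschitz in $(x,z)$, uniformly in $t$, and that $u_0\in H^1$. Then the unique $L^2$-energy solution belongs to $L^\infty(0,T_*;H^1)$ for some $T_*\in(0,T]$.
\end{theorem}

Theorems~\ref{thm:existence}, \ref{thm:divfree} and~\ref{thm:higher} correspond to Theorems 1.9, 1.10 and 1.13 of \cite{H}. In the last one, the extra derivative of $\X$ is again not needed, and uniqueness continues to hold after $T_*$.

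\begin{remark}\label{rem:reading}
We have made explicit two hypotheses which \cite{H} uses in its proofs. Neither can be left out.
\begin{enumerate}[label=(\alph*)]
\item Assumption 1.1 of \cite{H} only says that $a$ is $C^1$ in $z$, but both uniqueness proofs there use \eqref{lip}. Some uniformity in $(t,x)$ is needed even for $d=1$ and $\X=0$. Indeed, $u^1=\mathrm e^{-t}\sin x$ and $u^2=\mathrm e^{-2t}\sin x$ are both solutions if $a=1+\sin^2\big(\frac\pi2\frac{z-u^1}{u^2-u^1}\big)$ where $u^1\ne u^2$, and $a=1$ elsewhere. See also Remark~\ref{rem:local}.
\item Theorem 1.10 of \cite{H} lists only the first condition in \eqref{divfree}. Its proof uses the second as well, through \cite[Lemma 1.5(ii)]{H}, which asserts that the first implies the second. This implication can fail when the approximating fields are not divergence-free. Appendix~\ref{app:example} gives a geometric driver with $X=0$ for which uniqueness fails, although \eqref{lip} holds.
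\end{enumerate}
\end{remark}

\subsection{Sketch of the proof}\label{subsec:sketch}

Suppose for a moment that $X$ is smooth in time, and let $\Phi_t$ be diffeomorphisms with
\[
\partial_t\Phi_t=-\dot X_t\circ\Phi_t+e_t.
\]
If $\partial_tu=F+\dot X\cdot\nabla u$, then $w=u\circ\Phi$ satisfies $\partial_tw=F\circ\Phi+e\cdot(\nabla u)\circ\Phi$, in which $\dot X$ no longer appears. The usual choice is $e=0$. For rough $X$, however, the equation only holds up to a remainder in $H^{-3}$. To compose this remainder with $\Phi_t$ we need four derivatives of $\Phi_t$, and the flow of a $W^{3,\infty}$ field does not have them.

A bounded error $e$ is harmless in a parabolic equation, and we use this freedom to gain regularity. Over a time step $h$, mollify the displacement $X_{st}+\LL_{st}$ at the scale $h^{1/3}$. The result has size $h^\kappa$ in $C^4$, which is summable over dyadic scales. The mollification error has size $h^{1+\kappa}$ in $C^1$. It therefore changes the velocity by $h^\kappa$, which is summable as well. A midpoint rule assembles these steps into a path $\Phi$ in $C^4$ with $e$ bounded in $C^1$.

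\section{Preliminaries}\label{sec:prelim}

We shall use the following textbook facts on $\mathcal W(I)=L^2(I;H^1)\cap H^1(I;H^{-1})$; see \cite[Chapter III]{Showalter}. Smooth functions are dense in $\mathcal W(I)$. The space embeds continuously in $C(I;L^2)$ and compactly in $L^2(I;L^2)$. By density,
\begin{equation}\label{chain}
\frac{\dd}{\dd t}\int m\,\beta(w)=\langle\partial_tw,m\,\beta'(w)\rangle+\int\partial_tm\,\beta(w)
\end{equation}
whenever $w\in\mathcal W(I)$, $m$ is Lipschitz on $I\times\T^d$, and $\beta\in C^2(\R)$ has a bounded second derivative. Here and below, integrals without limits are over $\T^d$.

Let $\G$ be the convex set of maps $\Phi=\id+P$ with $P\in C^4(\T^d;\R^d)$ and $|P|_4\le1/2$. These are diffeomorphisms of $\T^d$, and their inverses have four uniformly bounded derivatives. Hence $g\mapsto g\circ\Phi$ and its inverse are bounded, uniformly in $\Phi\in\G$, on $W^{k,\infty}$ for $0\le k\le4$ and on $H^k$ for $|k|\le3$. For negative $k$ this follows from
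\[
\langle g\circ\Phi,\varphi\rangle=\big\langle g,(\varphi/\det D\Phi)\circ\Phi^{-1}\big\rangle,
\]
since $\det D\Phi$ has three bounded derivatives and is bounded below.

\begin{lemma}\label{lem:taylor}
Let $\Phi$ and $\Phi+E$ belong to $\G$. For integers $n\ge1$ and $k\ge0$ with $n+k\le3$,
\[
\Big|g\circ(\Phi+E)-\sum_{j<n}\frac1{j!}(D^jg\circ\Phi)\,E^{\otimes j}\Big|_{H^{-k-n}}\lesssim|E^{\otimes n}|_{k+n}\,|g|_{H^{-k}}.
\]
\end{lemma}

\begin{proof}
By density we may take $g$ smooth. The function on the left is then
\[
\int_0^1\frac{(1-\sigma)^{n-1}}{(n-1)!}\,\big(D^ng\circ(\Phi+\sigma E)\big)\,E^{\otimes n}\,\dd\sigma.
\]
Since $\Phi+\sigma E\in\G$, we have $|D^ng\circ(\Phi+\sigma E)|_{H^{-k-n}}\lesssim|g|_{H^{-k}}$.
\end{proof}

Fix an even, smooth, compactly supported mollifier $\rho$, and let $\rho_\eta=\eta^{-d}\rho(\cdot/\eta)$. For $s<t$, define the one-step map
\begin{equation}\label{psi}
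\psi_{st}=\id+Y_{st},\qquad Y_{st}=\rho_{h^{1/3}}*(X_{st}+\LL_{st}).
\end{equation}

\begin{lemma}\label{lem:step}
For $s<\theta<t$ with $h$ small enough, and for $g\in L^2$,
\begin{gather}
|Y_{st}|_3\lesssim h^\alpha,\qquad|Y_{st}|_4\lesssim h^\kappa,\label{sizeY}\\
|\psi_{s\theta}\circ\psi_{\theta t}-\psi_{st}|_1\lesssim h^{1+\kappa},\label{almost}\\
|g\circ\psi_{st}-g-B^1_{st}g-B^2_{st}g|_{H^{-3}}\lesssim h^{1+\kappa}|g|_{L^2}.\label{expansion}
\end{gather}
\end{lemma}

\begin{proof}
For $j=0,1,2$ we have $|\rho_\eta*f|_{k+j}\lesssim\eta^{-j}|f|_k$ and, as $\rho$ is even, $|\rho_\eta*f-f|_k\lesssim\eta^j|f|_{k+j}$. With $\eta=h^{1/3}$, the first bound gives $|Y_{st}|_3\lesssim h^\alpha+h^{\alpha+\kappa}$ and $|Y_{st}|_4\lesssim h^\kappa+h^{2\kappa}$. This proves \eqref{sizeY}, and $\psi_{st}\in\G$ for small $h$. The second bound gives
\begin{equation}\label{errorY}
\begin{aligned}
|Y_{st}-X_{st}-\LL_{st}|_1&\lesssim\eta^2h^\alpha+\eta h^{2\alpha}\lesssim h^{1+\kappa},\\
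|Y_{st}-X_{st}|_2&\lesssim\eta h^\alpha+h^{2\alpha}\lesssim h^{\alpha+1/3}.
\end{aligned}
\end{equation}
Note that $3\alpha$ and $2\alpha+\frac13$ both exceed $1+\kappa$.

By Taylor's formula,
\[
\psi_{s\theta}\circ\psi_{\theta t}-\psi_{st}=Y_{s\theta}+Y_{\theta t}-Y_{st}+DY_{s\theta}\,Y_{\theta t}
\]
up to an error of order $|Y_{s\theta}|_3|Y_{\theta t}|_1^2\lesssim h^{3\alpha}$ in $W^{1,\infty}$. Replace $Y$ by $X+\LL$ in the three linear terms, and by $X$ in the product. By \eqref{errorY} this costs $O(h^{1+\kappa}+h^{2\alpha+1/3})$ in $W^{1,\infty}$. What remains vanishes by \eqref{chen}, which proves \eqref{almost}.

By Lemma~\ref{lem:taylor} with $n=3$ and $k=0$,
\[
g\circ\psi_{st}=g+Y^i_{st}\partial_ig+\tfrac12Y^i_{st}Y^j_{st}\partial_{ij}g
\]
up to $O(h^{3\alpha}|g|_{L^2})$ in $H^{-3}$. The same two replacements cost $O(h^{1+\kappa}|g|_{L^2})$ in $H^{-1}$ and $O(h^{2\alpha+1/3}|g|_{L^2})$ in $H^{-2}$. This proves \eqref{expansion}.
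\end{proof}

\section{A smooth change of variables}\label{sec:change}

\subsection{The midpoint construction}

\begin{proposition}\label{pro:flow}
There is $\tau_0>0$ with the following property. For every interval $I\subset[0,T]$ of length $\tau\le\tau_0$, there exist $\Phi\colon I\to\G$ and $e\in L^\infty(I;C^1(\T^d;\R^d))$ such that, for all $s<t$ in $I$,
\begin{equation}\label{sizePhi}
|\Phi_t-\id|_4\lesssim\tau^\kappa,\qquad|\Phi_t-\Phi_s|_4\lesssim h^\kappa,\qquad|e_t|_1\lesssim1,\qquad\psi_{st}\circ\Phi_t\in\G,
\end{equation}
and the defect $E_{st}=\psi_{st}\circ\Phi_t-\Phi_s$ satisfies
\begin{equation}\label{defect}
\Big|E_{st}-\int_s^te_r\,\dd r\Big|_1\lesssim h^{1+\kappa}.
\end{equation}
\end{proposition}

\begin{proof}
Translate $I$ to $[0,\tau]$, and let $\pi_n$ be its partition with mesh $h_n=2^{-n}\tau$.

\smallskip
\emph{Step 1: the path $\Phi$.}
Set $\Phi_\tau=\id$ and $\Phi_0=\psi_{0\tau}$, so that $E_{0\tau}=0$. If $s<t$ are neighbours in $\pi_n$ and $\theta$ is their midpoint, set
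\begin{equation}\label{midpoint}
\Phi_\theta=\tfrac12(\Phi_s+\Phi_t)+\big(Y_{\theta t}-\tfrac12Y_{st}\big)\circ\Phi_t.
\end{equation}
This rule is equivalent to $E_{\theta t}=\frac12E_{st}$.

Let $\Phi^n$ be the piecewise affine interpolation of the values on $\pi_n$. As long as these values lie in $\G$, \eqref{midpoint} and \eqref{sizeY} give $\sup_t|\Phi^{n+1}_t-\Phi^n_t|_4\lesssim h_n^\kappa$. Both $|\Phi^0_t-\id|_4$ and $\sum_nh_n^\kappa$ are $O(\tau^\kappa)$. By induction, if $\tau_0$ is small, all $\Phi^n$ take values in $\G$. They converge uniformly in $C^4$ to a path $\Phi$ with $|\Phi_t-\id|_4\lesssim\tau^\kappa$. Since $\Phi^{n+1}-\Phi^n$ has Lipschitz constant $O(h_n^{\kappa-1})$ in time,
\[
|\Phi_t-\Phi_s|_4\lesssim\sum_{n\ge0}\min(h_n^\kappa,\,h\,h_n^{\kappa-1})\lesssim h^\kappa.
\]
Also $|\psi_{st}\circ\Phi_t-\id|_4\lesssim\tau^\kappa$, so this map lies in $\G$ for small $\tau_0$.

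\smallskip
\emph{Step 2: the velocity $e$.}
For arbitrary $s<\theta<t$ we have the identity
\[
E_{s\theta}+E_{\theta t}-E_{st}=(\psi_{s\theta}\circ\psi_{\theta t}-\psi_{st})\circ\Phi_t+Y_{s\theta}\circ\Phi_\theta-Y_{s\theta}\circ(\Phi_\theta+E_{\theta t}).
\]
The last difference is $O(|Y_{s\theta}|_2|E_{\theta t}|_1)$ in $C^1$. Hence Lemma~\ref{lem:step} gives
\begin{equation}\label{deltaE}
|E_{s\theta}+E_{\theta t}-E_{st}|_1\lesssim h^\kappa\big(h+|E_{\theta t}|_1\big).
\end{equation}
Let $e^n$ be the step function equal to $E_{st}/h_n$ on each interval $[s,t)$ of $\pi_n$. By the midpoint rule, $e^{n+1}-e^n$ vanishes on the right half of this interval and equals $2(E_{s\theta}+E_{\theta t}-E_{st})/h_n$ on the left half. In the norm $\|\cdot\|$ of $L^\infty(I;C^1)$ we thus have
\[
e^0=0,\qquad\|e^{n+1}-e^n\|\le Ch_n^\kappa\,(1+\|e^n\|).
\]
It follows that $1+\|e^n\|\le\prod_j(1+Ch_j^\kappa)\lesssim1$. Therefore $e^n$ converges to some $e$, with $\|e\|\lesssim1$ and $\|e-e^n\|\lesssim h_n^\kappa$. This proves \eqref{defect} when $s,t$ are neighbours in some $\pi_n$.

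\smallskip
\emph{Step 3: arbitrary intervals.}
Let $R_{st}=E_{st}-\int_s^te_r\,\dd r$, and let $N_n$ be the maximum of $|R_{st}|_1/h^{1+\kappa}$ over all $s<t$ in $\pi_n$. If $s,t$ are not neighbours, some $\theta\in\pi_n$ divides $[s,t]$ into two parts of length at most $2h/3$. By \eqref{deltaE},
\[
|R_{st}|_1\le|R_{s\theta}|_1+|R_{\theta t}|_1+Ch^\kappa\big(h+|R_{\theta t}|_1\big).
\]
Together with Step 2, this gives $N_n\le C+\big((2/3)^\kappa+C\tau^\kappa\big)N_n$. Thus $N_n\lesssim1$ if $\tau_0$ is small, which is \eqref{defect} for dyadic $s,t$. Finally, $\LL$ is continuous by \eqref{chen}, so $R_{st}$ is continuous in $C^1$ on $\{s<t\}$, and the bound extends to all $s<t$.
\end{proof}

\subsection{Removing the rough term}

Given $I$, $\Phi$ and $e$ as above, define
\[
M=(D\Phi)^{-1},\qquad J=\det D\Phi,\qquad c=Me,\qquad\ell=\nabla\log J.
\]
By \eqref{sizePhi},
\begin{equation}\label{coeff}
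|c_t|_1\lesssim1,\qquad|\ell_t|_0\lesssim\tau^\kappa.
\end{equation}
Since $\Phi$ is continuous in $C^4$, the substitution $w_t=u_t\circ\Phi_t$ is a bijection of $\mathcal E(I)$ onto itself.

\begin{proposition}\label{pro:equivalence}
Let $u\in\mathcal E(I)$, $F\in L^2(I;H^{-1})$ and $w=u\circ\Phi$. Then $u$ solves $\dd u=F\dd t+\dd\X\cdot\nabla u$ on $I$ if and only if $w\in\mathcal W(I)$ and
\begin{equation}\label{linear}
\partial_tw=F\circ\Phi+c\cdot\nabla w.
\end{equation}
The same holds, with the same $\Phi$, on every subinterval of $I$.
\end{proposition}

\begin{proof}
In this proof the constants may depend on $\sup_t|u_t|_{L^2}$. We write $\simeq$ for equality modulo $\CC$. Composition with $\Phi_t$ or its inverse preserves $\CC$, so \eqref{expansion} gives
\[
u^\natural_{st}\circ\Phi_t\simeq w_t-u_s\circ(\Phi_s+E_{st})-\int_s^tF_r\circ\Phi_t\,\dd r.
\]
By Lemma~\ref{lem:taylor} with $n=k=1$, replacing $\Phi_t$ by $\Phi_r$ in the integral costs $O(h^\kappa\int_s^t|F_r|_{H^{-1}}\dd r)$. This error belongs to $\CC$.

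Next, $|E_{st}|_1\lesssim h$ by \eqref{defect}, and $|E_{st}|_2\lesssim h^\kappa$ by \eqref{sizeY} and \eqref{sizePhi}. Hence $|E_{st}^{\otimes2}|_2\lesssim|E_{st}|_1|E_{st}|_2\lesssim h^{1+\kappa}$, and Lemma~\ref{lem:taylor} with $n=2$, $k=0$ gives
\[
u_s\circ(\Phi_s+E_{st})\simeq w_s+(Du_s\circ\Phi_s)E_{st}=w_s+(M_sE_{st})\cdot\nabla w_s.
\]
Moreover $|M_sE_{st}-\int_s^tc_r\,\dd r|_1\lesssim h^{1+\kappa}$ by \eqref{sizePhi} and \eqref{defect}, while $\nabla w_s$ is bounded in $H^{-1}$. Altogether,
\begin{equation}\label{key}
u^\natural_{st}\circ\Phi_t\simeq w_t-w_s-\int_s^t\big(F_r\circ\Phi_r+c_r\cdot\nabla w_s\big)\dd r.
\end{equation}

Suppose that $u^\natural\in\CC$. Test the right-hand side of \eqref{key} against a smooth $\varphi$, and sum along a partition of a fixed interval. The sums tend to zero with the mesh. If $[r]$ is the partition point preceding $r$, then
\[
\langle c_r\cdot\nabla w_{[r]},\varphi\rangle=-\langle w_{[r]},\dv(c_r\varphi)\rangle\longrightarrow\langle c_r\cdot\nabla w_r,\varphi\rangle
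\]
boundedly, because $w$ is weakly continuous in $L^2$. We obtain the integrated form of \eqref{linear}. Its right-hand side lies in $L^2(I;H^{-1})$, so $w\in\mathcal W(I)$.

Conversely, suppose that \eqref{linear} holds. The right-hand side of \eqref{key} is then $\int_s^tc_r\cdot\nabla(w_r-w_s)\,\dd r$. Consider the control
\begin{equation}\label{omega}
\omega(s,t)=\int_s^t\big(1+|w_r|^2_{H^1}+|\partial_rw_r|^2_{H^{-1}}\big)\dd r,
\end{equation}
and choose $\theta\in[s,t]$ with $h|w_\theta|^2_{H^1}\le\omega(s,t)$. For $r\in[s,t]$, \eqref{chain} gives
\[
|w_r-w_\theta|_{L^2}^2=2\int_\theta^r\langle\partial_\sigma w_\sigma,w_\sigma-w_\theta\rangle\,\dd\sigma\lesssim\omega(s,t).
\]
Thus $|w_r-w_s|_{L^2}\lesssim\omega(s,t)^{1/2}$, and the right-hand side of \eqref{key} is $O(\omega(s,t)^{3/2})$ in $H^{-1}$. Hence $u^\natural\in\CC$.
\end{proof}

\begin{remark}\label{rem:controlled}
Every solution is controlled in the sense of \cite[Definition 1.7]{H}, with itself as Gubinelli derivative. That is, for small $h$,
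\[
|u_t-u_s|_{H^{-1}}\lesssim\omega(s,t)^\alpha,\qquad|u_t-u_s-B^1_{st}u_s|_{H^{-2}}\lesssim\omega(s,t)^{2\alpha},
\]
with $\omega$ as in \eqref{omega} and constants depending on $u$. Indeed, by Lemma~\ref{lem:taylor}, $(u_t-u_s\circ\psi_{st})\circ\Phi_t$ equals $w_t-w_s$ up to $O(|E_{st}|_1)$ in $H^{-1}$. So $|u_t-u_s\circ\psi_{st}|_{H^{-1}}\lesssim\omega(s,t)$. The same lemma and \eqref{errorY} give $|u_s\circ\psi_{st}-u_s|_{H^{-1}}\lesssim h^\alpha$ and $|u_s\circ\psi_{st}-u_s-B^1_{st}u_s|_{H^{-2}}\lesssim h^{2\alpha}$. Both claims follow, since $2\alpha\le1$. To obtain a control on $[0,T]$, add those of finitely many overlapping intervals.
\end{remark}

\subsection{The transformed equation}

A change of variables in the weak form of the divergence shows that, for $f\in L^2(\T^d;\R^d)$,
\[
(\dv f)\circ\Phi=J^{-1}\dv\big(JM(f\circ\Phi)\big).
\]
Also $(\nabla u)\circ\Phi=M^\top\nabla w$. By Proposition~\ref{pro:equivalence}, \emph{$u$ is an $L^2$-energy solution on $I$ if and only if $w=u\circ\Phi$ belongs to $\mathcal W(I)$ and solves}
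\begin{equation}\label{classical}
\partial_tw=\dv\big(A(w)\nabla w\big)+\ell\cdot A(w)\nabla w+c\cdot\nabla w,
\end{equation}
where
\[
A(z)=A(t,x,z)=M_t(x)\,a(t,\Phi_t(x),z)\,M_t(x)^\top.
\]
The singular values of $M$ lie in $[2/3,2]$. Hence $A$ satisfies Assumption~\ref{ass:A} with the constant $\mu=\lambda/4$. If $a$ satisfies \eqref{lip}, then so does $A$, with the constant $4K$.

The uniqueness proofs share the following set-up. Let $u^1,u^2$ be solutions that agree at a time $t_0<T$. By weak continuity, it suffices to show that they agree on a right neighbourhood of $t_0$. Take $I=[t_0,t_0+\tau]$, $w^i=u^i\circ\Phi$ and $v=w^1-w^2$. Then $v\in\mathcal W(I)$, $v_{t_0}=0$ and
\begin{equation}\label{difference}
\partial_tv=\dv Q+\ell\cdot Q+c\cdot\nabla v,\qquad Q=A(w^1)\nabla v+\big(A(w^1)-A(w^2)\big)\nabla w^2.
\end{equation}
Under \eqref{lip}, the function $b=4K|\nabla w^2|\in L^2(I;L^2)$ satisfies
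\begin{equation}\label{flux}
|Q|\le\mu^{-1}|\nabla v|+b|v|,\qquad Q\cdot\nabla v\ge\frac\mu2|\nabla v|^2-\frac1{2\mu}b^2v^2.
\end{equation}

\section{Existence: proof of Theorem \ref{thm:existence}}\label{sec:existence}

We first solve \eqref{classical} on $I$, from any initial time and any datum in $L^2$. Project the equation and the datum onto the trigonometric polynomials of degree at most $n$. By Carath\'eodory's theorem the resulting ODE has a local solution $w^n$. Testing with $w^n$ gives
\[
\frac{\dd}{\dd t}|w^n|_{L^2}^2+\mu|\nabla w^n|_{L^2}^2\le C|w^n|_{L^2}^2.
\]
So $w^n$ exists up to the end of $I$ and, by the equation, is bounded in $\mathcal W$. A subsequence converges to some $w$ weakly in $\mathcal W$, strongly in $L^2(L^2)$ and almost everywhere. Then $A(w^n)\to A(w)$ boundedly and almost everywhere, and $A(w^n)\nabla w^n\to A(w)\nabla w$ weakly in $L^2(L^2)$. Thus $w$ solves \eqref{classical} with the given datum.

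Now cover $[0,T]$ by the intervals $I_j=[j\tau/2,\,j\tau/2+\tau]$, $0\le j\le N-2$, where $N\ge2$ and $\tau=2T/N\le\tau_0$. On $I_0$, solve \eqref{classical} with datum $u_0\circ\Phi_0$ and put $u=w\circ\Phi^{-1}$. Suppose that $u$ has been constructed on $I_{j-1}$. In the coordinates attached to $I_j$, it gives a solution of \eqref{classical} on the first half of $I_j$. Continue this solution to the second half and transform back.

The resulting path solves \eqref{problem} on each $I_j$. Every interval of length at most $\tau/2$ lies in some $I_j$. Adding the finitely many controls, we see that $u$ is a solution on $[0,T]$.\qed

\section{Divergence-free drivers: proof of Theorem \ref{thm:divfree}}\label{sec:divfree}

We first show that \eqref{divfree} implies
\begin{equation}\label{continuity}
\partial_tJ=\dv(Jc).
\end{equation}
Let $\varphi$ be smooth on $\T^d$. By Proposition~\ref{pro:equivalence}, $u_t=\varphi\circ\Phi_t^{-1}$ solves the rough equation with $F=-(c\cdot\nabla\varphi)\circ\Phi^{-1}$. The adjoints of $B^1$ and $B^2$ vanish on constants, so
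\[
\langle u^\natural_{st},1\rangle=\int\varphi\,(J_t-J_s)+\int_s^t\!\!\int J_r\,c_r\cdot\nabla\varphi\;\dd r.
\]
This expression is additive in $[s,t]$, and its sums along fine partitions tend to zero. It therefore vanishes, which is \eqref{continuity}. In particular $J$ is Lipschitz in $(t,x)$.

For $\eps>0$, define the nonnegative $C^2$ function
\begin{equation}\label{beta}
\beta_\eps(z)=\frac{|z|}\eps-\log\Big(1+\frac{|z|}\eps\Big),\qquad\text{so that}\quad|\beta_\eps'|\le\frac1\eps,\quad\beta_\eps''(z)=\frac1{(\eps+|z|)^2}.
\end{equation}
Equation \eqref{difference} reads $J\partial_tv=\dv(JQ)+Jc\cdot\nabla v$. Apply \eqref{chain} with $m=J$. The two terms containing $c$ cancel by \eqref{continuity}, and \eqref{flux} gives
\[
\frac{\dd}{\dd t}\int J\beta_\eps(v)=-\int J\,\frac{Q\cdot\nabla v}{(\eps+|v|)^2}\le C|b|_{L^2}^2.
\]
Hence $\int J\beta_\eps(v_t)$ is bounded independently of $\eps$. Since $\eps\beta_\eps(z)\to|z|$ as $\eps\to0$, Fatou's lemma gives $v_t=0$ for all $t\in I$.\qed

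\section{General drivers: proof of Theorem \ref{thm:main}}\label{sec:main}

\subsection{Uniqueness under the LPS condition}\label{subsec:LPS}

In case (i) we have $b\in L^{2r}(I;L^{2q})$. Test \eqref{difference} with $v$. By \eqref{coeff}, \eqref{flux} and Young's inequality,
\[
\frac{\dd}{\dd t}|v|_{L^2}^2+\frac\mu2|v|_{H^1}^2\le C|v|_{L^2}^2+C|bv|_{L^2}^2.
\]
Let $\vartheta=d/(2q)<1$. The H\"older and Gagliardo--Nirenberg inequalities give
\[
|bv|_{L^2}\le|b|_{L^{2q}}|v|_{L^{2q/(q-1)}}\lesssim|b|_{L^{2q}}|v|_{L^2}^{1-\vartheta}|v|_{H^1}^{\vartheta}.
\]
Using Young's inequality again, we obtain
\[
\frac{\dd}{\dd t}|v|_{L^2}^2\le C\Big(1+|b|_{L^{2q}}^{2/(1-\vartheta)}\Big)|v|_{L^2}^2.
\]
The factor in parentheses is integrable in time, because $1/(1-\vartheta)\le r$. Gronwall's lemma gives $v=0$ on $I$. This proves case (i), and with it \cite[Theorem 1.12]{H}.\qed

\begin{remark}\label{rem:local}
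Suppose that, as in \cite{H}, both solutions satisfy the LPS condition with a strict inequality. Then it is enough that \eqref{lip} hold for $z,z'$ in bounded sets, as it does for every $a=a(z)$ of class $C^1$. The reason is that such solutions are bounded. Indeed, the kernel $k_\eta=\rho_\eta-\rho_{2\eta}$ has mean zero, so \eqref{classical} gives
\[
\eta^{-2}|k_\eta*w|_0+|k_\eta*\partial_tw|_0\lesssim\eta^{-1-\vartheta}|\nabla w|_{L^{2q}}.
\]
Integrating over a time interval of length $\eta^2$ that contains $t$, we get $|k_\eta*w_t|_0\lesssim\eta^{1-\vartheta-1/r}\|\nabla w\|_{L^{2r}(L^{2q})}$. This is summable over $\eta=2^{-n}\sqrt\tau$.
\end{remark}

\subsection{Uniqueness in dimension one}\label{subsec:one}

In case (ii) we only know that $b\in L^2(I;L^2)$. With $\beta_\eps$ as in \eqref{beta}, put
\[
G=1+\frac{|v|}\eps,\qquad S(t)=\int\beta_\eps(v_t),\qquad\Lambda(t)=|\partial_x\log G_t|_{L^2}.
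\]
All constants below are independent of $\eps$. We have $\int\beta_\eps''(v)(\partial_xv)^2=\Lambda^2$ and, by \eqref{flux},
\[
|\beta_\eps'(v)Q|\le G\big(\mu^{-1}|\partial_x\log G|+b\big).
\]
Also $\int c\,\partial_x\beta_\eps(v)=-\int\partial_xc\,\beta_\eps(v)\le CS$. Hence \eqref{chain} with $m=1$, \eqref{coeff} and \eqref{flux} give
\begin{equation}\label{entropy}
S'+\frac\mu2\Lambda^2\le C|b|_{L^2}^2+CS+C\tau^\kappa|G|_{L^2}\big(\Lambda+|b|_{L^2}\big).
\end{equation}
On the circle,
\[
\max\sqrt G\le\min\sqrt G+\frac12\int\sqrt G\,|\partial_x\log G|\le|G|_{L^1}^{1/2}(1+\Lambda),
\]
and therefore $|G|_{L^2}\le|G|_{L^1}(1+\Lambda)$. Moreover $\beta_\eps(v)=G-1-\log G\ge G/2-1$, so $|G|_{L^1}\le2S+4\pi$.

As long as $S\le1$, the last term of \eqref{entropy} is thus at most $C\tau^\kappa(1+\Lambda^2+|b|_{L^2}^2)$. Choose $\tau$ so small that $C\tau^\kappa\le\mu/2$. Then
\[
S(t_0)=0,\qquad S'\le C_1\big(1+|b|_{L^2}^2\big)\quad\text{as long as }S\le1.
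\]
Choose $t_1\in(t_0,t_0+\tau]$ with $C_1\int_{t_0}^{t_1}(1+|b|_{L^2}^2)\dd t<1$. This time does not depend on $\eps$, and $S<1$ on $[t_0,t_1]$ by continuity. On this interval $|v_t|_{L^1}\le\eps|G_t|_{L^1}\le(2+4\pi)\eps$ for every $\eps>0$. Hence $v=0$ there.\qed

\section{Higher regularity: proof of Theorem \ref{thm:higher}}\label{sec:higher}

Existence and uniqueness on $[0,T]$ follow from Theorems~\ref{thm:existence} and~\ref{thm:main}. On $I_0$, the coefficient $A$ is Lipschitz in $(x,z)$, uniformly in $t$, and the datum $u_0\circ\Phi_0$ is in $H^1$. Let $w^n$ be the approximations of Section~\ref{sec:existence}, and let $p=\partial_xw^n$. Evaluated at $w^n$, the right-hand side of \eqref{classical} is $A\partial_xp+O(|p|+p^2)$ almost everywhere. Testing with the trigonometric polynomial $-\partial_xp$ gives
\[
\frac{\dd}{\dd t}|p|_{L^2}^2+\mu|\partial_xp|_{L^2}^2\le C\big(|p|_{L^2}^2+|p|_{L^4}^4\big).
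\]
Since $p$ vanishes somewhere, $|p|_0^2\le2|p|_{L^2}|\partial_xp|_{L^2}$, and so $|p|_{L^4}^4\le2|p|_{L^2}^3|\partial_xp|_{L^2}$. By Young's inequality, $y=1+|p|_{L^2}^2$ satisfies $y'\le Cy^3$, and $y(0)$ is bounded uniformly in $n$. Hence $w^n$ is bounded in $L^\infty(0,T_*;H^1)$ for some $T_*>0$ independent of $n$. The bound passes to the limit $w$, and then to $u=w\circ\Phi^{-1}$.\qed

\appendix

\section{An example of non-uniqueness}\label{app:example}

The following example justifies Remark~\ref{rem:reading}(b). It also shows that case (ii) of Theorem~\ref{thm:main} does not extend to all dimensions. We have not tried to minimize $d$.

\begin{proposition}
Let $d=20$ and $\alpha\in(1/3,3/8)$. There exist $T>0$, a coefficient $a$ that is smooth in $z$ and satisfies Assumption~\ref{ass:A} and \eqref{lip}, and a driver $\X=(0,\LL)$ that satisfies \cite[Assumption 1.2]{H}, such that \eqref{problem} has two distinct $L^2$-energy solutions with the same initial datum.
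\end{proposition}

\begin{proof}
Write the points of $\T^{20}$ as $(x,y)\in\T\times\T^{19}$, and let $\mathbf e$ be the unit vector in the $x$ direction. We take $T\le1$ small.

\smallskip
\emph{The first solution.} The function
\[
U(t,y)=\sum_{k\in\mathbb Z^{19}\setminus\{0\}}k_1|k|^{-11}\mathrm e^{-t|k|^2}\sin(k\cdot y)
\]
solves the heat equation with datum in $L^2$. Comparing sums with integrals, we find $\partial_{y_1}U(t,0)\gtrsim t^{-5}$ and $|D^2U|\lesssim t^{-11/2}$. So for some $\delta\in(0,1)$ we have $|\nabla U|\gtrsim t^{-5}$ on the set $\Omega=\{t>0,\ |y|<\delta\sqrt t\}$.

\smallskip
\emph{The perturbation.} Let $f=t^3\chi(y/\sqrt t)$, where $\chi\ge0$ is smooth, nonzero and compactly supported in $\{|y|<\delta\}$. Let $\bar v(t,y)$ solve $\partial_t\bar v-\Delta\bar v=f$ with $\bar v_0=0$. Then $\bar v\lesssim t^4$ and $\nabla\bar v$ is bounded. Restricting Duhamel's formula to the times in $[t/4,t/2]$ and using the Gaussian lower bound for the heat kernel, we also get $\bar v\gtrsim t^4$ on $\Omega$. Put
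\[
\phi=x-t^{-3},\qquad v=\bar v+\eps tf\cos\phi,\qquad V=-\frac2{\eps t}\sin\phi\;\mathbf e,
\]
where $\eps>0$ is fixed so small that $v$ is comparable to $t^4$ on $\Omega$. We have
\[
\partial_tv-\Delta v-V\cdot\nabla v=f\cos2\phi+\eps(\partial_t-\Delta)(tf\cos\phi).
\]
The right-hand side is bounded, vanishes outside $\Omega$, and has mean zero in $x$. It therefore equals $\partial_xP$ for a bounded function $P$ that vanishes outside $\Omega$.

\smallskip
\emph{The coefficient.} Let $\xi=\nabla(U+v)$. As $\nabla v$ is bounded, $|\xi|\gtrsim t^{-5}$ on $\Omega$ if $T$ is small. Set $a=\mathrm{Id}$ outside $\Omega$, and on $\Omega$ set
\[
a(t,x,y,z)=\mathrm{Id}+\frac{\sin(z-U)}{\sin v}\,P\;\frac{\mathbf e\otimes\xi+\xi\otimes\mathbf e-(\mathbf e\cdot\xi)\,\mathrm{Id}}{|\xi|^2}.
\]
Both $a-\mathrm{Id}$ and $\partial_za$ are $O(t)$, so Assumption~\ref{ass:A} and \eqref{lip} hold for small $T$. Moreover $a(U)=\mathrm{Id}$ and $a(U+v)\xi=\xi+P\mathbf e$. Since $V\cdot\nabla U=0$, both $U$ and $U+v$ solve $\partial_tu=\dv(a(u)\nabla u)+V\cdot\nabla u$. They are distinct elements of $\mathcal E([0,T])$ with the same initial datum.

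\smallskip
\emph{The driver.} Let $\zeta_t=\int_0^tr^{-1}\exp(-\mathrm i r^{-3})\,\dd r$, an improper integral, and let
\[
\LL_{st}=\int_s^tV_r\,\dd r=-\frac2\eps\operatorname{Im}\big(\mathrm e^{\mathrm ix}(\zeta_t-\zeta_s)\big)\,\mathbf e.
\]
An integration by parts gives $|\zeta_t|\lesssim t^3$. Hence $|\zeta_t-\zeta_s|\lesssim\min(h/s,t^3)\lesssim h^{3/4}$, and $\X=(0,\LL)$ satisfies Assumption~\ref{ass:X}. For this driver $U^\natural=0$, and
\[
(U+v)^\natural_{st}=\int_s^tV_r\cdot\nabla(v_r-v_s)\,\dd r.
\]
Here $|V_r|\lesssim1/r$ and $|\partial_x(v_r-v_s)|\lesssim\min(r-s,r^4)\le h^{1/2}r^2$, so the remainder is $O(h^{3/2})$ in $L^\infty$. Thus $U$ and $U+v$ are $L^2$-energy solutions.

It remains to see that $\X$ is a limit of canonical lifts. Let $\sigma_0=\mathbf e$, $\sigma_1=\cos x\,\mathbf e$ and $\sigma_2=\sin x\,\mathbf e$. Since $D\sigma_0=0$, $D\sigma_1\,\sigma_0=-\sigma_2$ and $D\sigma_2\,\sigma_0=\sigma_1$, we can write $\LL_{st}=\mathbb A^{jk}_{st}D\sigma_j\,\sigma_k$, where $\mathbb A_{st}$ is the increment of a $\frac34$-H\"older path of antisymmetric matrices. Then $(0,\mathbb A)$ is a weakly geometric $\frac38$-H\"older rough path over $\R^3$. For $\alpha<\frac38$, every such rough path is a limit, in the $\alpha$-H\"older rough path metric, of canonical lifts of smooth paths $Z(n)$ \cite[Chapter 8]{FV}. The canonical lifts of $X(n)=\sigma_jZ^j(n)$ then converge to $\X$.
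\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{ASV} A.~Agresti, M.~Sauerbrey and M.~Veraar. A stochastic flow approach to De Giorgi--Nash--Moser estimates for SPDEs with smooth transport noise. arXiv:2511.12692.

\bibitem{Artola} M.~Artola. Sur une classe de probl\`emes paraboliques quasi-lin\'eaires. \emph{Boll. Un. Mat. Ital. B} (6) 5 (1986).

\bibitem{Bailleul} I.~Bailleul. Flows driven by rough paths. \emph{Rev. Mat. Iberoam.} 31 (2015).

\bibitem{BG} I.~Bailleul and M.~Gubinelli. Unbounded rough drivers. \emph{Ann. Fac. Sci. Toulouse Math.} 26 (2017). arXiv:1501.02074.

\bibitem{BR} I.~Bailleul and S.~Riedel. Rough flows. \emph{J. Math. Soc. Japan} 71 (2019).

\bibitem{CFO} M.~Caruana, P.~K. Friz and H.~Oberhauser. A (rough) pathwise approach to a class of non-linear stochastic partial differential equations. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 28 (2011).

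\bibitem{Davie} A.~M. Davie. Differential equations driven by rough paths: an approach via discrete approximation. \emph{Appl. Math. Res. Express} (2008).

\bibitem{DGHT} A.~Deya, M.~Gubinelli, M.~Hofmanov\'a and S.~Tindel. A priori estimates for rough PDEs with application to rough conservation laws. \emph{J. Funct. Anal.} 276 (2019).

\bibitem{FG} P.~K. Friz and B.~Gess. Stochastic scalar conservation laws driven by rough paths. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 33 (2016). arXiv:1403.6785.

\bibitem{FV} P.~K. Friz and N.~B. Victoir. \emph{Multidimensional Stochastic Processes as Rough Paths}. Cambridge University Press, 2010.

\bibitem{GLN} L.~Galeati, J.-M. Leahy and T.~Nilssen. On the well-posedness of (nonlinear) rough continuity equations. arXiv:2502.04982.

\bibitem{GT} D.~Gilbarg and N.~S. Trudinger. \emph{Elliptic Partial Differential Equations of Second Order}, 2nd edition. Springer, 1983.

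\bibitem{H} A.~Hocquet. Quasilinear rough partial differential equations with transport noise. \emph{J. Differential Equations} 276 (2021). arXiv:1808.09867. Statement numbers refer to the arXiv version.

\bibitem{HH} A.~Hocquet and M.~Hofmanov\'a. An energy method for rough partial differential equations. \emph{J. Differential Equations} 265 (2018). arXiv:1707.07470.

\bibitem{HHN} A.~Hocquet, M.~Hofmanov\'a and T.~Nilssen. Unbounded rough drivers, rough PDEs and applications. arXiv:2501.01186.

\bibitem{HN} A.~Hocquet and T.~Nilssen. An It\^o formula for rough partial differential equations and some applications. \emph{Potential Anal.} 54 (2021). arXiv:1806.10427.

\bibitem{HNS} A.~Hocquet, T.~Nilssen and W.~Stannat. Generalized Burgers equation with rough transport noise. \emph{Stochastic Process. Appl.} 130 (2020). arXiv:1804.01335.

\bibitem{LV} T.~Lyons and N.~Victoir. An extension theorem to rough paths. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 24 (2007).

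\bibitem{NV} T.~Nilssen and J.~P. Vean. Higher order unbounded rough drivers. arXiv:2609.05353.

\bibitem{Showalter} R.~E. Showalter. \emph{Monotone Operators in Banach Space and Nonlinear Partial Differential Equations}. American Mathematical Society, 1997.

\end{thebibliography}

\end{document}
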